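\documentclass[12pt]{amsart}
\usepackage{hyperref, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zcat}[1]{\underline{Z}^{#1}}

\title[The gauge flow and twisted $k$-graph algebras]{The gauge flow and the $K$-theory of twisted higher-rank-graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kumjian, Pask and Sims that twisting a
higher-rank-graph $C^*$-algebra by the exponential of a real $2$-cocycle leaves its
$K$-theory unchanged. An explicit change of generators shows that the twisted and
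untwisted algebras have the same crossed product by the gauge action of $\RR^k$. The
theorem then follows from Connes' Thom isomorphism.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Kumjian and Pask \cite{KP} attached a $C^*$-algebra $C^*(\Lambda)$ to a higher-rank graph,
or $k$-graph, $\Lambda$. Its defining relations can be twisted by a circle-valued
$2$-cocycle \cite{KPStw}, and the resulting algebras include the noncommutative tori.
Kumjian, Pask and Sims proved in \cite[Theorem~5.4]{KPS} that if $\Lambda$ is row-finite
with no sources and $c$ is a real-valued $2$-cocycle, then
\[
K_*(C^*(\Lambda, e^{\imath tc})) \cong K_*(C^*(\Lambda)) \qquad\text{for all } t \in \RR,
\]
by an isomorphism that respects the classes of the vertex projections, and the class of the
unit when there is one. The purpose of this paper is to prove their theorem more simply.

The proof in \cite{KPS} follows Elliott \cite{Elliott}. It assembles the twisted algebras
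into a $C([0,1])$-algebra, trivialises the corresponding field of AF algebras for a
skew-product graph, realises each fibre as a full corner in a crossed product by $\ZZ^k$,
and finishes by an induction with the Pimsner--Voiculescu sequence. Gillaspy
\cite{Gillaspy} extended this argument to homotopies of cocycles, and Sims, Whitehead and
Whittaker \cite{SWW} extended it to finitely aligned $k$-graphs. Fletcher, Gillaspy and Sims
\cite{FGS} carried out the induction for product systems, using Pimsner's exact sequence,
and B\"onicke \cite{Bonicke} treated ample groupoids by means of the Baum--Connes conjecture
with coefficients. All of these proofs compare the fibres of an algebra over $[0,1]$.

We show instead that the twist disappears in the crossed product by the gauge action of
$\RR^k$. The isomorphism is written down on generators, and so is its inverse. We need no
bundles, skew products, AF structure, Morita equivalences or uniqueness theorems. The one
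substantial result that we quote is Connes' Thom isomorphism \cite{Connes}, which takes the
place of the Pimsner--Voiculescu sequence.

Comparing two algebras through a common crossed product is a known technique for Rieffel
deformations. Rieffel \cite{Rieffel} proved that these preserve $K$-theory, and Kasprzak
\cite[Theorem~3.13]{Kasprzak} deduced this from an equality of crossed products and Connes'
theorem. Neshveyev \cite{Neshveyev} made the isomorphism of crossed products explicit,
inverting it with the opposite deformation as we do below. For $k$-graphs, those results
apply to cocycles pulled back from $\ZZ^k$ along the degree map. Our contribution is a
change of generators that works for every real cocycle on $\Lambda$.

In Section~\ref{sec:diagonal} we express a real cocycle as a coboundary whose values are
diagonal elements depending on a point of $\ZZ^k$. Here we borrow the recursively defined
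function $\kappa$ from the proof of \cite[Theorem~4.2]{KPS}, the idea of which is
attributed there to Whitehead. No result of \cite{KPS} is used.

In Section~\ref{sec:crossed} we pass from $\ZZ^k$ to $\RR^k$ with a partition of unity, as
in the usual proof that proper actions have no higher real cohomology. Exponentiating gives
unitaries $u_\lambda$ such that $s_\lambda \mapsto s_\lambda u_\lambda$ defines the
isomorphism of crossed products (Theorem~\ref{thm:crossed}).

In Section~\ref{sec:K-theory} we deduce the theorem of Kumjian, Pask and Sims
(Theorem~\ref{thm:main}). We illustrate the construction with the rotation algebras, and
also recover Gillaspy's theorem.

\subsection*{Background and notation}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d : \Lambda \to \NN^k$
such that whenever $d(\lambda) = m + n$, there is exactly one factorisation $\lambda =
\mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. We put $\Lambda^n := d^{-1}(n)$, identify
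$\Lambda^0$ with the set of vertices, and write $r$ and $s$ for the range and source maps.
Let $v\Lambda^n := \{\lambda \in \Lambda^n : r(\lambda) = v\}$. We always assume that
$\Lambda$ is \emph{row-finite with no sources}, meaning that each $v\Lambda^n$ is finite and
nonempty. We write $\one$ for $(1, \dots, 1) \in \NN^k$ and $\Lambda^{*2}$ for the set of
pairs $(\lambda,\mu)$ with $s(\lambda) = r(\mu)$.

The group $\Zcat2(\Lambda, \RR)$ of real \emph{$2$-cocycles} consists of the functions $c :
\Lambda^{*2} \to \RR$ that vanish when either argument is a vertex and satisfy
\begin{equation}\label{eq:cocycle}
c(\lambda,\mu\nu) + c(\mu,\nu) = c(\lambda,\mu) + c(\lambda\mu,\nu)
\end{equation}
for all composable triples. The same conditions, written multiplicatively, define
$\Zcat2(\Lambda, \TT)$. For $\sigma \in \Zcat2(\Lambda, \TT)$, the algebra $C^*(\Lambda,
\sigma)$ of \cite{KPStw} is universal for families $\{s_\lambda : \lambda \in \Lambda\}$ in
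which
\begin{itemize}
\item[(CK1)] the $s_v$, $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\lambda s_\mu = \sigma(\lambda,\mu)s_{\lambda\mu}$ for $(\lambda,\mu) \in \Lambda^{*2}$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$ for $\lambda \in \Lambda$;
\item[(CK4)] $s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*$ for $v \in \Lambda^0$ and $n \in \NN^k$.
\end{itemize}
The trivial cocycle gives $C^*(\Lambda)$, in which every $s_v$ is nonzero
\cite[Proposition~2.11]{KP}.

Since $s_{r(\lambda)}s_\lambda = s_\lambda = s_\lambda s_{s(\lambda)}$, the finite sums of
distinct vertex projections form an approximate identity for $C^*(\Lambda,\sigma)$. Put
$p_\lambda := s_\lambda s_\lambda^*$. The relations give
\begin{equation}\label{eq:projections}
s_\mu p_\nu = p_{\mu\nu}s_\mu \quad\text{for } (\mu,\nu) \in \Lambda^{*2},
\qquad\text{and}\qquad
p_\mu = \sum_{\nu \in s(\mu)\Lambda^n} p_{\mu\nu}.
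\end{equation}
By (CK1) and (CK4), the projections $p_\lambda$ of any one degree are pairwise orthogonal.
By~\eqref{eq:projections}, any two of the $p_\lambda$ are sums of projections of one common
degree. So their linear span $D$ is a commutative $*$-algebra, the \emph{diagonal}.

We write $\Mm(B)$ for the multiplier algebra of a $C^*$-algebra $B$. A nondegenerate
homomorphism and its extension to the multiplier algebra get the same name; the extension is
strictly continuous on bounded sets. Our reference for crossed products is \cite{Williams}.

\section{Diagonal elements associated to 2-cocycles}\label{sec:diagonal}

In this section and the next, fix $\sigma \in \Zcat2(\Lambda,\TT)$ and $c \in
\Zcat2(\Lambda,\RR)$. We first modify $c$ so that it is unchanged when its second argument
is extended by a path of degree $\one$.

\begin{lem}\label{lem:b}
There is a function $b : \Lambda^{*2} \to \RR$ which vanishes when its first argument is a
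vertex and satisfies, for all composable triples $(\lambda,\mu,\nu)$,
\begin{align}
b(\lambda,\mu\nu) &= c(\lambda,\mu) + b(\lambda\mu,\nu) - b(\mu,\nu), \label{eq:primitive}\\
b(\lambda,\mu\nu) &= b(\lambda,\mu) \qquad\text{if } d(\nu) = \one. \label{eq:periodic}
\end{align}
\end{lem}
\begin{proof}
A path of degree at least $\one$ factorises uniquely as $\mu\nu$ with $d(\nu) = \one$. So we
may define $\kappa : \Lambda \to \RR$ recursively by setting $\kappa(\lambda) := 0$ if
$d(\lambda) \not\ge \one$, and $\kappa(\mu\nu) := \kappa(\mu) + c(\mu,\nu)$ if $d(\nu) =
\one$. Let
\[
b(\lambda,\mu) := c(\lambda,\mu) + \kappa(\mu) - \kappa(\lambda\mu).
\]
This is zero if $\lambda$ is a vertex. In~\eqref{eq:primitive} the terms involving $\kappa$
cancel, and what remains is~\eqref{eq:cocycle}. If $d(\nu) = \one$, then
\[
b(\lambda,\mu\nu) - b(\lambda,\mu)
    = c(\lambda,\mu\nu) - c(\lambda,\mu) + c(\mu,\nu) - c(\lambda\mu,\nu) = 0. \qedhere
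\]
\end{proof}

Fix such a function $b$. For $\lambda \in \Lambda$ and $n \in \NN^k$, define a self-adjoint
element of $D \subseteq C^*(\Lambda,\sigma)$ by
\[
h_\lambda(n) := \sum_{\nu \in s(\lambda)\Lambda^n} b(\lambda,\nu)\,p_\nu.
\]
Equations \eqref{eq:projections} and~\eqref{eq:periodic} show that $h_\lambda(n + \one) =
h_\lambda(n)$. We extend $h_\lambda$ to $\ZZ^k$ in the unique way that preserves this
periodicity. Note that $h_v = 0$ for $v \in \Lambda^0$.

\begin{lem}\label{lem:h}
For $(\lambda,\mu) \in \Lambda^{*2}$ and $n \in \ZZ^k$, we have
\[
h_\lambda(n + d(\mu))\,s_\mu = s_\mu\big(c(\lambda,\mu)1 + h_{\lambda\mu}(n) - h_\mu(n)\big).
\]
\end{lem}
\begin{proof}
By periodicity we may suppose that $n \in \NN^k$. We have $s_\mu = p_\mu s_\mu = \sum_{\nu
\in s(\mu)\Lambda^n} p_{\mu\nu}s_\mu$, and the projections of degree $n + d(\mu)$ are
pairwise orthogonal. Therefore
\[
h_\lambda(n + d(\mu))\,s_\mu
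    = \sum_{\nu \in s(\mu)\Lambda^n} b(\lambda,\mu\nu)\,p_{\mu\nu}s_\mu
    = s_\mu \sum_{\nu \in s(\mu)\Lambda^n} b(\lambda,\mu\nu)\,p_\nu.
\]
By \eqref{eq:primitive} and (CK4), the last sum is $c(\lambda,\mu)s_{s(\mu)} +
h_{\lambda\mu}(n) - h_\mu(n)$.
\end{proof}

\section{An isomorphism of crossed products}\label{sec:crossed}

The \emph{gauge flow} is the action $\gamma$ of $\RR^k$ on $C^*(\Lambda,\sigma)$ given by
$\gamma_x(s_\lambda) = e^{\imath x\cdot d(\lambda)}s_\lambda$. Let
\[
B := C^*(\Lambda,\sigma) \times_\gamma \RR^k.
\]
We regard $C^*(\Lambda,\sigma)$ as a subalgebra of $\Mm(B)$, and write $w_x \in \Mm(B)$ for
the canonical unitaries implementing $\gamma$. Integrating $w$ gives a nondegenerate
homomorphism $C_0(\RR^k) \cong C^*(\RR^k) \to \Mm(B)$, under which $w_x$ corresponds to the
function $y \mapsto e^{\imath x \cdot y}$. We write $f$ also for the image of $f \in
C_0(\RR^k)$. The products $af$ with $a \in C^*(\Lambda,\sigma)$ span a dense subspace of
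$B$. Integrating the relation $w_x s_\mu = e^{\imath x\cdot d(\mu)}s_\mu w_x$ gives
\[
f s_\mu = s_\mu\, f(\,\cdot + d(\mu)).
\]
Since $\gamma$ fixes $D$ pointwise, the elements of $D$, the functions $f$ and the unitaries
$w_x$ all commute with one another.

For $n \in \ZZ^k$, let $\rho_n(y) := \prod_{j=1}^k \max\{0, 1 - |y_j - n_j|\}$. These
functions form a locally finite partition of unity on $\RR^k$, and
\begin{equation}\label{eq:shift}
\rho_{n + d(\mu)}\,s_\mu = s_\mu\,\rho_n.
\end{equation}
For $\lambda \in \Lambda$, define
\begin{equation}\label{eq:u}
u_\lambda := \prod_{n \in \ZZ^k} \exp\big(\imath \rho_n h_\lambda(n)\big).
\end{equation}

\begin{lem}\label{lem:u}
The product~\eqref{eq:u} converges strictly to a unitary in $\Mm(B)$, which commutes with $D$
and with each $w_x$. We have $u_v = 1$ for $v \in \Lambda^0$, and
\begin{equation}\label{eq:key}
u_\lambda s_\mu u_\mu = e^{\imath c(\lambda,\mu)} s_\mu u_{\lambda\mu}
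\qquad\text{for } (\lambda,\mu) \in \Lambda^{*2}.
\end{equation}
\end{lem}
\begin{proof}
The factors in~\eqref{eq:u} are unitaries that commute with each other, with $D$, with
$C_0(\RR^k)$ and with each $w_x$. If $f \in C_c(\RR^k)$, then for all but finitely many $n$
we have $\rho_n f = 0$, and hence $\exp(\imath \rho_n h_\lambda(n))f = f$. As $C_c(\RR^k)B$
and $BC_c(\RR^k)$ have dense span in $B$, the finite partial products converge strictly to a
unitary with the stated commutation properties. Since $h_v = 0$, we have $u_v = 1$.

Lemma~\ref{lem:h} and~\eqref{eq:shift} give
\[
\rho_{n + d(\mu)}h_\lambda(n + d(\mu))\,s_\mu
    = s_\mu\big(c(\lambda,\mu)\rho_n + \rho_n h_{\lambda\mu}(n) - \rho_n h_\mu(n)\big).
\]
A relation $Xs_\mu = s_\mu Y$ in $\Mm(B)$ implies $e^{\imath X}s_\mu = s_\mu e^{\imath Y}$.
Apply this for each $n$ and take the product over $n \in \ZZ^k$. Since $\sum_n \rho_n = 1$,
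we have $\prod_n \exp(\imath c(\lambda,\mu)\rho_n) = e^{\imath c(\lambda,\mu)}1$. Thus
$u_\lambda s_\mu = e^{\imath c(\lambda,\mu)} s_\mu u_{\lambda\mu}u_\mu^*$, which
is~\eqref{eq:key}.
\end{proof}

Now let $\sigma' := e^{\imath c}\sigma$. We denote the generators of $C^*(\Lambda,\sigma')$
by $s'_\lambda$, their range projections by $p'_\lambda$, and the crossed product
$C^*(\Lambda,\sigma') \times_\gamma \RR^k$ by $B'$.

\begin{thm}\label{thm:crossed}
There is an isomorphism $\Phi : B' \to B$ such that $\Phi(s'_\lambda) = s_\lambda u_\lambda$
for $\lambda \in \Lambda$ and $\Phi(f) = f$ for $f \in C_0(\RR^k)$. In particular,
$\Phi(s'_v f) = s_v f$ for $v \in \Lambda^0$.
\end{thm}
\begin{proof}
Put $S_\lambda := s_\lambda u_\lambda \in \Mm(B)$. By Lemma~\ref{lem:u}, we have $S_v = s_v$,
$S_\lambda S_\lambda^* = p_\lambda$, $S_\lambda^* S_\lambda = s_{s(\lambda)}$ and
\[
S_\lambda S_\mu = s_\lambda (u_\lambda s_\mu u_\mu)
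    = e^{\imath c(\lambda,\mu)} s_\lambda s_\mu u_{\lambda\mu}
    = \sigma'(\lambda,\mu) S_{\lambda\mu}.
\]
So the $S_\lambda$ satisfy (CK1)--(CK4) for $\sigma'$, and define a homomorphism $\pi :
C^*(\Lambda,\sigma') \to \Mm(B)$. It is nondegenerate because $\sum_v S_v = \sum_v s_v = 1$
strictly. Since $u_\lambda$ commutes with $w_x$, we have $w_x S_\lambda w_x^* = e^{\imath x
\cdot d(\lambda)} S_\lambda$. Hence $(\pi, w)$ is covariant, and integrates to a
nondegenerate homomorphism $\Phi : B' \to \Mm(B)$ with $\Phi(s'_\lambda) = S_\lambda$ and
$\Phi(f) = f$. The elements $a s'_v f$ with $a \in C^*(\Lambda,\sigma')$ have dense span in
$B'$, and $\Phi(a s'_v f) = \pi(a) s_v f \in B$. So $\Phi$ maps $B'$ into $B$.

Define $u'_\lambda \in \Mm(B')$ by the same formulae as $u_\lambda$, with the same function
$b$ but with $p'_\nu$ in place of $p_\nu$. The construction above, applied to $(\sigma', -c,
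-b)$ in place of $(\sigma, c, b)$, gives a nondegenerate homomorphism $\Psi : B \to B'$ with
$\Psi(s_\lambda) = s'_\lambda (u'_\lambda)^*$ and $\Psi(f) = f$. Now $\Phi(p'_\nu) = p_\nu$
and $\Psi(p_\nu) = p'_\nu$, and both maps fix each $\rho_n$. By strict continuity,
$\Phi(u'_\lambda) = u_\lambda$ and $\Psi(u_\lambda) = u'_\lambda$. Consequently
\[
\Psi(\Phi(s'_\lambda)) = s'_\lambda (u'_\lambda)^* u'_\lambda = s'_\lambda
\qquad\text{and}\qquad
\Phi(\Psi(s_\lambda)) = s_\lambda u_\lambda u_\lambda^* = s_\lambda.
\]
Both compositions also fix each $f$, so $\Psi = \Phi^{-1}$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory}\label{sec:K-theory}

We use Connes' Thom isomorphism in the following form.

\begin{thm}[Connes \cite{Connes}]\label{thm:connes}
For every continuous action $\alpha$ of $\RR^k$ on a $C^*$-algebra $A$, there are isomorphisms
\[
\tau_A : K_j(A) \to K_{j+k}(A \times_\alpha \RR^k), \qquad j \in \ZZ/2\ZZ.
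\]
They are natural: if $\phi : A_1 \to A_2$ is an equivariant homomorphism and
$\widetilde{\phi}$ is the induced homomorphism of crossed products, then $\tau_{A_2} \circ
\phi_* = \widetilde{\phi}_* \circ \tau_{A_1}$.
\end{thm}

Connes proves this for $k = 1$, naturality being one of the axioms that characterise his map;
see also \cite[Theorem~10.2.2]{Blackadar}. The statement for $\RR^k$ is that case applied $k$
times, through the natural identification $A \times \RR^k \cong (A \times \RR^{k-1}) \times
\RR$.

Taking $\sigma = 1$ in the next result gives \cite[Theorem~5.4]{KPS}.

\begin{thm}\label{thm:main}
Suppose that the $k$-graph $\Lambda$ is row-finite and has no sources, and that $c \in
\Zcat2(\Lambda,\RR)$ and $t \in \RR$. For each $\sigma \in \Zcat2(\Lambda,\TT)$ there is an
isomorphism
\[
K_*(C^*(\Lambda, e^{\imath tc}\sigma)) \cong K_*(C^*(\Lambda,\sigma))
\]
that preserves the class of every vertex projection. If $\Lambda^0$ is finite, then both
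algebras are unital and the isomorphism preserves the class of the unit. If $\Lambda^0$ is
infinite, then $C^*(\Lambda, e^{\imath tc})$ is not unital.
\end{thm}
\begin{proof}
Replacing $c$ by $tc$, we may assume that $t = 1$. Let $A := C^*(\Lambda,\sigma)$ and $A' :=
C^*(\Lambda, e^{\imath c}\sigma)$, and let $\Phi$ be as in Theorem~\ref{thm:crossed}. The
required isomorphism is
\[
\tau_A^{-1} \circ \Phi_* \circ \tau_{A'} : K_j(A') \to K_j(A).
\]
Indeed, fix $v \in \Lambda^0$. The homomorphisms $\phi : \CC \to A$ and $\psi : \CC \to A'$
sending $1$ to $s_v$ and to $s'_v$ are equivariant for the trivial action on $\CC$. On $\CC
\times \RR^k = C_0(\RR^k)$ they induce the maps $\widetilde{\phi}(f) = s_v f$ and
$\widetilde{\psi}(f) = s'_v f$. So $\Phi \circ \widetilde{\psi} = \widetilde{\phi}$, and
naturality gives
\[
\Phi_* \tau_{A'}[s'_v]_0
    = \Phi_* \widetilde{\psi}_* \tau_\CC[1]_0
    = \widetilde{\phi}_* \tau_\CC[1]_0
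    = \tau_A[s_v]_0.
\]
If $\Lambda^0$ is finite, then the units are the sums of the vertex projections, so their
classes correspond too.

Finally, take $\sigma = 1$ and suppose that $A'$ is unital. For some finite $F \subseteq
\Lambda^0$, the projection $1 - \sum_{v \in F} s'_v$ has norm less than $1$, and so is zero.
Thus $s'_v = 0$ for $v \notin F$. But $\Phi(s'_v) = s_v \ne 0$ for every $v$, so $\Lambda^0 =
F$ is finite.
\end{proof}

\begin{example}[Rotation algebras]
Let $\Lambda = \NN^2$, with generators $e_1, e_2$ and with $d$ the identity map. Take $\sigma
= 1$ and $c(m,n) = \theta m_2 n_1$. Then $C^*(\Lambda) = C(\TT^2)$, and $C^*(\Lambda,
e^{\imath c})$ is the rotation algebra with relation $s'_{e_2}s'_{e_1} = e^{\imath\theta}
s'_{e_1}s'_{e_2}$. One function with the properties listed in Lemma~\ref{lem:b} is
\[
b(m,n) = \theta m_2(n_1 - n_2) - \tfrac{1}{2}\theta m_2(m_2 - 1).
\]
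It gives $h_{e_1}(n) = 0$ and $h_{e_2}(n) = \theta(n_1 - n_2)$. Since $\sum_n \rho_n(y)\,n =
y$, we obtain $u_{e_1} = 1$ and $u_{e_2} = w_{(\theta,-\theta)}$. So $\Phi$ is the
substitution
\[
s'_{e_1} \mapsto s_{e_1}, \qquad s'_{e_2} \mapsto s_{e_2}w_{(\theta,-\theta)},
\]
and both $K$-groups of the rotation algebra are $\ZZ^2$.
\end{example}

\subsection*{Homotopic cocycles}
We allowed a background twist $\sigma$ in order to construct the inverse of $\Phi$. As a
by-product we obtain \cite[Theorem~4.1]{Gillaspy}.

\begin{cor}
Let $\{\sigma_t : t \in [0,1]\} \subseteq \Zcat2(\Lambda,\TT)$ be a family such that $t
\mapsto \sigma_t(\lambda,\mu)$ is continuous for each $(\lambda,\mu) \in \Lambda^{*2}$. Then
$K_*(C^*(\Lambda,\sigma_1)) \cong K_*(C^*(\Lambda,\sigma_0))$ by an isomorphism that
preserves the classes of the vertex projections.
\end{cor}
\begin{proof}
For each $(\lambda,\mu)$ there is a unique continuous real function $t \mapsto
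c_t(\lambda,\mu)$ with $c_0(\lambda,\mu) = 0$ and $\sigma_t(\lambda,\mu) = e^{\imath
c_t(\lambda,\mu)}\sigma_0(\lambda,\mu)$. It is identically zero if $\lambda$ or $\mu$ is a
vertex. For each composable triple, the difference between the two sides
of~\eqref{eq:cocycle} for $c_t$ is continuous in $t$, lies in $2\pi\ZZ$ and vanishes at $t =
0$, so it is always zero. Hence $c_1 \in \Zcat2(\Lambda,\RR)$, and Theorem~\ref{thm:main}
applies to $\sigma_1 = e^{\imath c_1}\sigma_0$.
\end{proof}

\end{document}
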